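\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\og}{\overline{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{Two or Infinitely Many Minimal Hypersurfaces in Cohomogeneity $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a compact Lie group $G$ act isometrically with cohomogeneity $2$ on a closed Riemannian manifold. We prove that the number of $G$-invariant minimal hypersurfaces, not counting covers and unions, is either two or infinite. No assumption is made on the dimension, the metric, the topology or the orbit types. In the infinite case, all but finitely many of the hypersurfaces are smooth closed immersions.

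The first alternative is very rigid: the orbit space is finitely covered by a disc, the two areas are rationally independent, and one hypersurface is stable and either singular or degenerate. As an application, every $SO(n)$-invariant metric on an even-dimensional sphere $S^{n+1}$ admits infinitely many immersed minimal hyperspheres.
\end{abstract}

\tableofcontents

\section{Introduction}

Yau asked whether every closed three-manifold contains infinitely many immersed minimal surfaces. Following work of Marques--Neves \cite{MN}, Song \cite{Song} answered the question in dimensions $3$ to $7$. When a compact Lie group $G$ acts by isometries on $(M^{n+1},g)$, one may ask for hypersurfaces that are $G$-invariant. Equivariant min-max theory, developed in this generality by Liu \cite{Liu} and T.~Wang \cite{TWang}, applies when the orbits have codimension at least $3$. Li--Wang \cite{LiWang} recently obtained infinitely many invariant minimal hypersurfaces when every orbit has codimension between $3$ and $7$.

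Cohomogeneity $2$ is the classical setting of the subject, and it lies outside that theory. By Hsiang--Lawson \cite{HL}, invariant minimal hypersurfaces correspond to geodesics of
\[
\og=V^2g_{M/G},
\]
where $V$ is the volume of the principal orbits. If there are no singular orbits, $\og$ is a metric on a closed $2$-orbifold. It has infinitely many closed geodesics by a theorem of Lange \cite{Lange}, which extends that of Bangert and Franks \cite{Bangert,Franks}. If there are singular orbits, $\og$ vanishes on the boundary of $M/G$. Many examples have been found for special metrics by ODE methods, see for instance \cite{Hsiang,FK,HNR,BP}. For an arbitrary metric, Caju--Gaspar--Marx-Kuo \cite{CGM} used the Allen--Cahn equation to produce \emph{one} invariant minimal hypersurface, possibly singular, provided that the action has no exceptional orbits.

Here we count the invariant minimal hypersurfaces of an arbitrary cohomogeneity $2$ action. The answer has the form of the ``two or infinity'' theorem for Reeb flows \cite{CGHHL}. That theorem does not apply, since the geodesic flow of $\og$ extends over the boundary continuously but not in a Lipschitz way. Our proof uses plane topology and no holomorphic curves.

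\subsection{Statement of Results}

Throughout, $(M^{n+1},g)$ is smooth, closed and connected, and $G$ is a compact Lie group acting isometrically with cohomogeneity $2$. The nonsingular orbits form a Riemannian orbifold with metric $\og$. By a \emph{minimal $G$-hypersurface} we mean the closure of the preimage in $M$ of a maximal geodesic of this orbifold which is either closed or of finite length. We count these as subsets of $M$, so multiple covers and unions do not contribute. Each of them is a smooth minimal immersion away from at most two orbits. We call it \emph{smooth} if it is the image of a smooth immersion of a closed manifold.

\begin{theorem}\label{thm.main}
The number of minimal $G$-hypersurfaces in $(M,g)$ is two or infinite. In the second case all but finitely many are smooth, and if the action has singular orbits, infinitely many of them contain a singular orbit.
\end{theorem}

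\begin{theorem}\label{thm.two}
Suppose that there are exactly two minimal $G$-hypersurfaces. They can be labeled $\Sigma_1,\Sigma_2$ so that the following hold.
\begin{enumerate}
\item[(i)] The action has singular orbits, and $M/G$ is finitely covered by a disc.
\item[(ii)] Each $\Sigma_i$ is embedded and contains a singular orbit, and $\Sigma_1\cap\Sigma_2$ is a single orbit.
\item[(iii)] The ratio $\mathrm{Area}(\Sigma_1)/\mathrm{Area}(\Sigma_2)$ is irrational.
\item[(iv)] $\Sigma_1$ is stable. If it is singular, it contains an orbit of codimension at least $8$ in $M$. If it is smooth, its Jacobi operator has a positive function in its kernel, and it contains an orbit of odd codimension at least $5$ in $M$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor.infinite}
There are infinitely many smooth minimal $G$-hypersurfaces in each of the following cases:
\begin{enumerate}
\item[(a)] $M/G$ is not finitely covered by a disc;
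\item[(b)] some minimal $G$-hypersurface is not embedded or contains no singular orbit, or two of them are disjoint;
\item[(c)] every stable minimal $G$-hypersurface is smooth, with Jacobi operator invertible on functions;
\item[(d)] no orbit has codimension $5$ or at least $7$.
\end{enumerate}
For every action, the conclusion holds for a $C^\infty$-dense set of invariant metrics.
\end{corollary}

\begin{corollary}\label{cor.spheres}
Let $SO(n)$ act on $S^{n+1}\subset\R^n\times\R^2$ in the standard way, $n\ge2$. Every invariant metric admits two or infinitely many invariant immersed minimal hyperspheres. If $n+1$ is even, it admits infinitely many.
\end{corollary}

\subsection{An Explanation of the Alternative ``Exactly Two''}

A geodesic that reaches the boundary of $M/G$ is continued by retracing its path, like a brake orbit of a mechanical system. A harmonic oscillator with two incommensurable frequencies has exactly two periodic orbits at each energy, both of this kind. Theorem \ref{thm.two} says that a manifold with finitely many minimal $G$-hypersurfaces must imitate this example.

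Singular orbits make the imitation difficult. Near an orbit of codimension $k+2$ on an edge of $M/G$, a geodesic with small transverse momentum $P$ turns around in a catenoidal neck. For $k\geq2$ it is displaced by about $|P|^{1/k}$, which dominates every linear effect. An irrational rotation survives only if the area functional is degenerate to order exactly $k+1$. This is the source of the parity condition in (iv). \emph{We do not know whether the alternative ``exactly two'' actually occurs.}

\subsection{Paper outline}

\begin{enumerate}
\item In \S\ref{sec.background} we describe the orbit space and continue geodesics through its boundary. A geodesic with both ends on the boundary is called a chord. From then on we assume that there are finitely many chords.
\item In \S\ref{sec.sides} we show that each side of a simple chord is contracting or expanding, even if the chord is degenerate or ends at a corner.
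\item In \S\ref{sec.core} we cut along contracting chords, as in Song's construction of a core \cite{Song}. In the resulting polygon we find a chord that meets every geodesic. For closed surfaces, compare \cite{Bangert,CKMS}.
\item In \S\ref{sec.return} we study Birkhoff's return map to this chord and prove Theorem \ref{thm.main}. The main step shows that a contracting chord forces infinitely many chords. The idea of following a tube of transit orbits until it returns goes back to McGehee \cite{McGehee}, see also \cite{dPS}. The last step is a version of Kang's theorem on reversible maps \cite{Kang}, and we include a proof.
\item In \S\ref{sec.two} we prove Theorem \ref{thm.two} and the corollaries.
\item The Appendix, \S\ref{sec.appendix}, contains the local analysis of singular orbits.
\end{enumerate}

\section{Background}\label{sec.background}

Lange \cite{Lange} proved that every compact Riemannian $2$-orbifold has infinitely many geometrically distinct closed geodesics. This settles the case without singular orbits, so \emph{we assume from now on that singular orbits exist}.

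\subsection{The orbit space}

We regard the singular orbits as the boundary of $M/G$. A finite cover then removes the exceptional orbits. The following description is standard, and we recall its proof in \S\ref{app.orbit}.

\begin{proposition}\label{prop.orbit}
There is a finite regular orbifold covering $Q\to M/G$, where $Q$ is a compact connected oriented surface with corners. The lift $g$ of the quotient metric and the lift of $V$ are smooth, and $V>0$ in the interior. Near each $p\in\p Q$, normal polar coordinates identify $Q$ with a sector $\{0\le\theta\le\pi/d\}$, and
\begin{equation}\label{eq.model}
V=e^{f}\prod_{i=1}^d|\alpha_i|^{k_i}=e^fr^mV_0(\theta),\qquad V_0=c\,\sin^{m_1}\!\Big(\frac{d\theta}2\Big)\cos^{m_2}\!\Big(\frac{d\theta}2\Big).
\end{equation}
Here the $\alpha_i$ are unit linear forms defining the mirrors of the dihedral group generated by the sides of the sector. The metric $g$ and the function $f$ extend smoothly and invariantly under this group. The $k_i$ are invariant positive integers, and $m=\sum k_i=d(m_1+m_2)/2$. The orbit over $p$ has codimension $m+2$.
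\end{proposition}

If $d=1$ we call $p$ an \emph{edge point} of multiplicity $k=m$. Otherwise $p$ is one of finitely many \emph{corners}. The function $h=(\log V_0)'$ is decreasing and has one zero $\theta_*$, where $h'(\theta_*)=-dm$.

``Geodesic'' and ``length'' refer to $\og=V^2g$, and $|c|$ is the length of $c$. Unless stated otherwise, geodesics are \emph{parametrized} by $g$-arclength $t$. The unit tangent $T$ then solves $\nabla_TT=(\nabla\log V)^\perp$.

\subsection{Continuing geodesics through the boundary}

\begin{lemma}\label{lem.convex}
Near $p\in\p Q$, every geodesic satisfies $(V^2)''\ge c\,(V^2)^{1-1/m}$ with a uniform $c>0$.
\end{lemma}

\begin{proof}
Let $\rho=\mathrm{dist}_g(\cdot,\p Q)$ and $Y=\nabla\log V$, and let $N$ be the unit normal of the geodesic. We compute up to errors that are $o(\rho^{-2})$ as the chart shrinks. The sum $\sum_{i\neq j}k_ik_j\langle\alpha_i,\alpha_j\rangle/(\alpha_i\alpha_j)$ vanishes, because its product with $\prod\alpha_i$ is an anti-invariant polynomial of degree less than $d$. Thus $|Y|^2=\sum k_i^2/\alpha_i^2$, and
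\[
\frac{(V^2)''}{2V^2}=\langle Y,T\rangle^2+|Y|^2-\sum_i k_i\frac{\alpha_i(T)^2}{\alpha_i^2}
\ge\langle Y,T\rangle^2+\sum_ik_i\frac{\alpha_i(N)^2}{\alpha_i^2}\ge\frac{|Y|^2}{m}
\]
by Cauchy--Schwarz. Finally $|Y|^2\ge c\rho^{-2}\ge c'V^{-2/m}$.
\end{proof}

Consequently, if $V$ has a small minimum along a geodesic at time $t_0$, or tends to $0$ there, then
\begin{equation}\label{eq.escape}
V\ge c|t-t_0|^m
\end{equation}
for as long as the geodesic stays near $p$. With the largest value of $m$, this holds in a fixed collar of $\p Q$. In particular, a bound on the length of a geodesic bounds its $g$-length.

Let $\varphi$ be the angle from $\p_r$ to $T$, and let a dot denote $r\,d/dt$. For $\theta$ in a compact subset of $(0,\pi/d)$, the geodesic equation is a system, smooth up to $r=0$, of the form
\begin{equation}\label{eq.polar}
\dot r=r\cos\varphi,\qquad\dot\theta=\sin\varphi+O(r),\qquad\dot\varphi=-(m+1)\sin\varphi+h(\theta)\cos\varphi+O(r).
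\end{equation}
At the rest point $(0,\theta_*,0)$ the eigenvalues are $1,-\mu_1,-\mu_2$, where $\mu_1,\mu_2$ are the roots of
\begin{equation}\label{eq.roots}
\mu^2-(m+1)\mu+dm=0 .
\end{equation}
Both roots have positive real part. On the whole sector, the first variation along $r\p_r$ gives
\begin{equation}\label{eq.dilation}
\frac{d}{dt}\big(Vr\cos\varphi\big)=(m+1+O(r))\,V .
\end{equation}
Versions of the next lemma are classical, see \cite{Hsiang,FK}.

\begin{lemma}\label{lem.ray}
Exactly one geodesic issues from each $p\in\p Q$. We call it the \emph{ray} from $p$. Rays from edge points are orthogonal to $\p Q$, lift to smooth hypersurfaces of $M$, and depend smoothly on $p$ and on parameters in $(g,f)$.
\end{lemma}

\begin{proof}
The unstable curve of the rest point gives a ray. Conversely, suppose that a geodesic tends to $p$ as $t\downarrow0$. By \eqref{eq.dilation}, $\cos\varphi>0$. By \eqref{eq.escape}, $V\ge cr^m$, so $\theta$ stays in a compact subset of $(0,\pi/d)$. The bounded function $r^{-m}V\cos\varphi$ has dot-derivative $(m+1)r^{-m}V(\sin^2\varphi+O(r))$, and the error is integrable. Hence $\varphi\to0$, and then $\theta\to\theta_*$ by \eqref{eq.polar}. So the geodesic is the unstable curve.

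Near an edge, take Fermi coordinates $(x,y)$ and let $\psi$ be the angle between $T$ and $\p_y$. After multiplication by $y$, the geodesic field is smooth. It has a line of rest points $\{y=\psi=0\}$ with normal eigenvalues $1$ and $-k$. The rays are the strong unstable curves of these points, so they vary smoothly. By the reflection symmetry, each is a graph $x=x(y)$ of a smooth even function. Such a graph lifts to a smooth hypersurface.
\end{proof}

\begin{definition}
A \emph{trajectory} is a curve $c\colon\R\to Q$ of unit $g$-speed which is a geodesic in the interior and satisfies $c(t_0+t)=c(t_0-t)$ whenever $c(t_0)\in\p Q$. A \emph{chord} is a geodesic with both ends on $\p Q$.
\end{definition}

A trajectory is determined by its velocity at an interior point, or by its position at a boundary point. Two trajectories that meet therefore either have the same image or cross transversally in the interior. The periodic trajectories are the closed geodesics and the chords.

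\begin{lemma}\label{lem.compact}
The set of trajectories is compact for locally uniform convergence. In particular, trajectories depend continuously on their initial data, including boundary data.
\end{lemma}

\begin{proof}
By \eqref{eq.escape}, a limit of trajectories meets $\p Q$ only at isolated times. Between these times it is a geodesic. At such a time it retraces its path, by the uniqueness in Lemma \ref{lem.ray}.
\end{proof}

Minimal $G$-hypersurfaces correspond to periodic trajectories modulo the deck group. They are smooth unless the trajectory reaches a corner, and at most one trajectory reaches each corner. So Theorem \ref{thm.main} holds if there are infinitely many chords. \emph{In \S\S\ref{sec.sides}--\ref{sec.two} we assume:}
\begin{equation}\label{eq.finite}
Q\text{ has only finitely many chords.}\tag{F}
\end{equation}

\section{Contracting and expanding sides}\label{sec.sides}

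Let $\tau$ be a simple chord, and fix one of its sides. Let $\Gamma$ be a short geodesic orthogonal to $\tau$ at its midpoint, with length parameter $s$, positive on the chosen side. A \emph{conjugate pair} is a pair of interior points of $\tau$ that are conjugate along $\tau$. The next lemma is proved in \S\ref{app.ends}.

\begin{lemma}\label{lem.ends}
Suppose that $\tau$ has no conjugate pair, and let $p$ be an endpoint. Let $\rho_\xi$ be the ray from the boundary point at distance $\xi$ from $p$ on the chosen side. For small $\xi>0$, one of the following holds.
\begin{enumerate}
\item[(a)] The ray $\rho_\xi$ crosses $\tau$ within $g$-distance $C\xi$ of $p$. Its arc up to the crossing is simple, varies continuously with $\xi$, and is shorter than the part of $\tau$ that it cuts off.
\item[(b)] The rays $\rho_\xi$, stopped at $\Gamma$, foliate a one-sided neighborhood of half of $\tau$. Label each ray by the value of $s$ at its end, and let $u$ be length along it, so that $\og=du^2+J^2ds^2$. There are $\kappa>\delta>0$ such that
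\begin{equation}\label{eq.J1}
s\,\p_s\log J\le\kappa-\delta .
\end{equation}
Moreover, if a trajectory is orthogonal to a ray at some point, and avoids $\tau$ for unit time before and after, then at that point
\begin{equation}\label{eq.J2}
J\le s^{\kappa-\delta/2}.
\end{equation}
\end{enumerate}
At an edge point (b) holds, the foliation is smooth across $\tau$, and $J/V$ is smooth and positive. In case (b), the limiting Jacobi field of the rays has no zero in the interior of $\tau$.
\end{lemma}

Suppose that (b) holds at both ends. The two rays with label $s$ form a broken chord, the \emph{leaf of height $s$}. The leaves with $0\le s\le s_0$ foliate a \emph{collar} of $\tau$. Let $\ell(s)$ be the length of a leaf. Traverse the leaf in either direction, and let $b_1,b_2$ be its angles just before and after $\Gamma$, measured from the normal of $\Gamma$ toward increasing $s$. Then $\ell'=\sin b_1-\sin b_2$. A leaf with $\ell'=0$ is a chord. By \eqref{eq.finite}, we may choose $s_0$ so that $\ell'$ has a fixed sign on $(0,s_0]$.

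Along a trajectory in the collar, define the momentum
\[
P=J\sin\psi,
\]
where $\psi$ is the angle with the leaves, signed so that $P$ has the sign of $ds/dt$. Between two crossings of $\Gamma$, the geodesic equation gives
\begin{equation}\label{eq.momentum}
dP=P\,\p_s\log J\;ds .
\end{equation}
So the sign of $P$ is constant there. It is zero exactly when the trajectory follows a ray to $\p Q$ and back. If the trajectory crosses $\Gamma$ at angle $a$, then $P$ jumps from $\cos b_1\sin(a-b_1)$ to $\cos b_2\sin(a-b_2)$. Therefore
\begin{equation}\label{eq.signs}
\text{if }\ell'>0,\ P\ge0\text{ is followed by }P>0;\qquad\text{if }\ell'<0,\ P\le0\text{ is followed by }P<0 .
\end{equation}
For small $a$ and $s$, the jump is
\begin{equation}\label{eq.jump}
\Delta P=(1+o(1))\,\ell'(s).
\end{equation}
No leaf of positive height is a trajectory. By Lemma \ref{lem.compact}, a trajectory that stays in the collar forever with monotone height must therefore converge to $\tau$.

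\begin{definition}
A side of $\tau$ is \emph{contracting} if it has a collar as above with $\ell'>0$. It is \emph{expanding} if the following hold for every neighborhood $N$ of $\tau$.
\begin{enumerate}
\item[(E1)] Every trajectory through a point on this side, close enough to $\tau$, reaches $\tau$ in forward or backward time without leaving $N$.
\item[(E2)] On this side, $N\setminus\tau$ contains a path from $\p Q$ to $\p Q$ which is parallel to $\tau$ and shorter than $\tau$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop.sides}
Each side of a simple chord is contracting or expanding.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.compact}, a trajectory through a point near $\tau$ either crosses $\tau$ at once, or follows it closely for as many periods as we wish. Only the second possibility matters for (E1).

\emph{Case 1: $\tau$ has a conjugate pair.} A trajectory that follows $\tau$ closely crosses it on every pass. Otherwise, normalized differences would converge to a positive Jacobi field on an open interval containing the pair. A positive first Dirichlet eigenfunction on such an interval gives a variation that decreases length, and (E2) follows.

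\emph{Case 2: Lemma \ref{lem.ends}(a) holds at an endpoint $p$.} Then (E2) is clear. Let $\beta_\xi$, $0<\xi\le\xi_0$, be the arcs in (a). Suppose that a segment $c$ of a trajectory stays on the chosen side, begins and ends far from these arcs, and passes very near $p$. It is not contained in the trajectory of any $\beta_\xi$ in a way that meets that arc, for then it would cross $\tau$. So it meets each $\beta_\xi$ transversally and away from the endpoints, and the number of intersections does not depend on $\xi$. This number is zero for small $\xi$. It is positive for $\xi_0$, because $\beta_{\xi_0}$ separates $p$ from the ends of $c$. This contradiction proves (E1).

\emph{Case 3: there is a collar, and $\ell'<0$.} The leaves give (E2). By \eqref{eq.signs}, a trajectory in the collar has a time direction in which its height does not increase until it reaches $\tau$. Suppose that it never reaches $\tau$. Then it converges to $\tau$, with $P<0$. Take $\kappa,\delta$ from the end with the larger $\kappa$, decreasing $\delta$ so that \eqref{eq.J1} holds at both ends. By \eqref{eq.J1}, \eqref{eq.momentum} and \eqref{eq.jump}, the positive quantity $|P|s^{\delta-\kappa}$ is eventually nondecreasing. On each visit to that end, however, $u$ attains a minimum, and there $|P|=J\le s^{\kappa-\delta/2}$. This is impossible as $s\to0$.

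In the only remaining case, the side is contracting.
\end{proof}

\section{A chord that meets every trajectory}\label{sec.core}

Cut $Q$ along a possibly empty family of disjoint simple chords, and let $\cC$ be a component. We call $\cC$ a \emph{region} if the inner side of each of its boundary chords is contracting. A \emph{polygon} is a region homeomorphic to a disc.

Collapse each component of $\cC\cap\p Q$ to a \emph{marked point}. The result $\widehat\cC$ is a compact length space for $\og$. Consider a path of finite length between marked points which is locally shortest away from them. The boundary chords are geodesics, so by \eqref{eq.escape} such a path is a finite concatenation of chords.

\subsection{A minimal polygon}

\begin{lemma}\label{lem.polygon}
There is a polygon $\cC$ in which every simple chord, other than the boundary chords, is expanding on both sides.
\end{lemma}

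\begin{proof}
The surface $Q$ is a region. If a region $\cC$ is not a disc, minimize length among paths between marked points that are nonzero in $H_1(\cC,\p\cC;\Z_2)$. By additivity, the minimizer is a single chord. It is simple, since at a crossing we could reverse the loop and round the corners. It does not separate $\cC$, and neither of its sides satisfies (E2). Cutting along it gives a region with larger Euler characteristic. After finitely many steps we reach a polygon.

By \eqref{eq.finite} there are finitely many polygons. Take one of least area. A simple chord inside it with a contracting side would cut off a smaller one.
\end{proof}

We fix this polygon, and denote its boundary chords, if any, by $\gamma_1,\dots,\gamma_q$. We choose their collars small and disjoint.

\subsection{Existence of a simple chord}

\begin{proposition}\label{prop.exist}
The polygon $\cC$ contains a simple chord $\sigma$ other than the $\gamma_i$.
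\end{proposition}

\begin{proof}
We first construct a closed disc $D$ in the interior of $\cC$ whose complement is locally convex. For small $\eps$, Lemma \ref{lem.convex} shows that the curvature vector of $\{V=\eps\}$ points toward $\p Q$. If $q=0$, take $D=\{V\ge\eps\}$.

Otherwise, fix a leaf in each collar. Follow $\{V=\eps\}$ toward $\gamma_i$ until it meets this leaf, and continue along the tangent geodesic. As $\eps\to0$, that geodesic converges to the corresponding ray of the leaf. The two geodesics obtained at the two ends of the leaf therefore cross near its break point, and we stop them there. They form a corner that turns toward $\gamma_i$, because $\ell'>0$. These arcs together bound the required disc $D$.

Given $\delta<\eps$, remove from $\cC$ two small discs near an edge point. Choose them, and a segment $e$ joining them, inside $\{V<\delta\}$. Give the resulting surface a smooth metric $V_\delta^2g$, with $V_\delta=V$ on $\{V\ge\delta\}$ and $0<V_\delta\le2\delta$ elsewhere. By prescribing the normal derivative of $V_\delta$, we make its boundary convex.

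Choose a path of simple closed curves $c_a$, $0\le a\le1$, each enclosing the first hole but not the second. We require $D$ to lie outside $c_0$ and inside $c_1$. The lengths can be bounded independently of $\delta$. Apply curve shortening flow. The curves stay in the surface and cannot shrink to points. By Grayson's theorem \cite{Grayson}, they exist for all time, stay simple, and subconverge to closed geodesics.

A curve that is disjoint from $D$ remains so. Hence the parameters for which $D$ is eventually inside, and those for which it is eventually outside, form two disjoint nonempty open sets. For some other parameter the curve meets $D$ at all times. In the limit we obtain a closed geodesic of bounded length, without self-crossings, which meets both $D$ and $e$.

This geodesic contains an arc in $\{V\ge\delta\}$ which meets $D$ and has both ends on $\{V=\delta\}$. Let $\delta\to0$. By Lemma \ref{lem.compact}, the limit contains a simple chord that meets $D$.
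\end{proof}

\subsection{Absence of trapped trajectories}

The chord $\sigma$ is expanding on both sides. It divides $\cC$ into two discs $H_+$ and $H_-$. We shrink the collars of the $\gamma_i$ so that they miss $\sigma$.

\begin{proposition}\label{prop.meets}
Let $H=H_\pm$. Every trajectory through an interior point of $H$ reaches $\sigma$, in forward or backward time, before it leaves $H$.
\end{proposition}

\begin{proof}
Suppose that this fails for a trajectory through $x_0\in\operatorname{int}H$. Let $Z$ be the closure of its maximal segment in $H$. Then $Z$ is a union of maximal segments of trajectories in $H$. By (E1) it misses a neighborhood of $\sigma$.

Define $\widehat H$ by collapsing the arcs of $H\cap\p Q$. Call a path $\beta$ in $\widehat H$ \emph{admissible} if:
\begin{itemize}
\item it has the same endpoints as $\sigma$;
\item away from the marked points, it lies in $\sigma\cup(\operatorname{int}H\setminus Z)$;
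\item the loop $\beta\cup\sigma$ has even winding number about $x_0$.
\end{itemize}
The path $\sigma$ is admissible. Let $\beta_j$ be a minimizing sequence of admissible paths, converging uniformly to $\beta$.

In a small convex ball, each segment of $Z$ cuts $H$ into convex pieces. Replacing a short arc of $\beta_j$ by a geodesic segment therefore preserves admissibility. It follows that $\beta$ is locally shortest away from the marked points, and so is a concatenation of chords. These chords are simple. Indeed, a self-crossing would also occur in $\beta_j$, and reversing the loop would give a minimizing sequence whose limit has a corner.

Suppose that one of these chords, $\tau$, is not a $\gamma_i$. Then it is expanding on both sides. No segment of $Z$ crosses $\tau$, since it would meet $\beta_j$. By (E1), there is a neighborhood $N$ of $\tau$ with $Z\cap N\subset\tau$. Use (E2) to replace the portion of $\beta_j$ along $\tau$ by a shorter path in $N\setminus\tau$. If $\tau\subset Z$, do this on the side where that portion lies. We make the replacement between points very near the ends of $\tau$, and connect through $\p Q$ at arbitrarily small cost. The new path is admissible, and it is shorter by a fixed amount. This is a contradiction.

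Thus $\beta$ runs in the part of $\p\widehat H$ complementary to $\sigma$. Then $\beta\cup\sigma$ winds once around $x_0$, and so does $\beta_j\cup\sigma$ for large $j$. This contradicts admissibility.
\end{proof}

\section{The return map}\label{sec.return}

\subsection{Exit sets and rays}

Let $A_\pm$ be the set of unit vectors at interior points of $\sigma$ that point into $H_\pm$, and put $\cA=A_+\sqcup A_-$. Each $A_\pm$ is an open rectangle, with coordinates $u\in(0,|\sigma|)$ and the cosine $w\in(-1,1)$ of the angle with $\sigma$. The Liouville form is $\lambda=w\,du$, and each rectangle has area $2|\sigma|$. The reversal $Rv=-v$ satisfies $R^*\lambda=-\lambda$. A sequence or path \emph{diverges} if it leaves every compact subset of $\cA$.

Let $K_i\subset\cA$ be the set of vectors whose trajectory reaches $\gamma_i$, or converges to $\gamma_i$, without first returning to $\sigma$ or leaving $\cC$. Put $K=\bigcup_iK_i$. Every vector outside $K$ returns to $\sigma$. Indeed, if a trajectory stays in $H_\pm$ forever, its limit set is $\sigma$ or a single $\gamma_i$ by Proposition \ref{prop.meets}, and (E1) excludes $\sigma$. So the first return map is a homeomorphism
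\[
\Phi\colon\cA\setminus K\longrightarrow\cA\setminus RK,\qquad R\Phi R=\Phi^{-1}.
\]

Remove the endpoints of $\sigma$ and of the $\gamma_i$ from $\cC\cap\p Q$, and call the remaining union of open arcs $B$. By Proposition \ref{prop.meets}, the ray from $x\in B$ reaches $\sigma$ before it meets $\p\cC$ again. Let $F(x)\in\cA\setminus RK$ be its velocity there. The map $F$ is continuous and injective, and it is smooth away from the corners. The set $RF(B)$ consists of the vectors whose trajectory hits $\p Q$ before returning. Outside this null set, $\Phi$ is a Poincar\'e map of a smooth geodesic flow and preserves $d\lambda$. Hence $\Phi$ preserves area.

Let $L_n(x)$ be the length of the ray from $x$ up to $\Phi^nF(x)$, when this vector is defined. Since $V=0$ on $\p Q$, the first variation formula gives
\begin{equation}\label{eq.action}
(\Phi^nF)^*\lambda=dL_n,\qquad(RF)^*\lambda=-dL_0,
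\end{equation}
away from corners and endpoints of chords. If $\Phi^nF(x)=RF(x')$, then $x$ and $x'$ are endpoints of chords. By \eqref{eq.finite},
\begin{equation}\label{eq.fewmeet}
\Phi^nF(B)\cap RF(B)\ \text{ is finite for every }n\ge0 .
\end{equation}

\begin{lemma}\label{lem.exit}
\begin{enumerate}
\item[(i)] The sets $K_i$ are compact and disjoint, and have nonempty interior.
\item[(ii)] $\Phi$ takes divergent sequences to divergent sequences.
\item[(iii)] As $x$ tends to an endpoint of $\sigma$, $F(x)$ diverges. As $x$ tends to an endpoint of $\gamma_i$, $F(x)$ accumulates only on $RK_i$, and $L_0(x)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_i$ be the set of trajectories that start on the top leaf of the collar of $\gamma_i$ and descend monotonically to height $0$, in finite or infinite time. This set is compact. In backward time each member reaches $\sigma$, by Proposition \ref{prop.meets}, and the crossing depends continuously on the member. By \eqref{eq.signs}, $K_i$ is the image of $E_i$. Crossing $\gamma_i$ is an open condition, so (i) follows.

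Now consider trajectories that climb monotonically to the top leaf from heights tending to $0$. Their reversals subconverge to members of $E_i$. Hence their next crossings of $\sigma$ accumulate only on $RK_i$. By \eqref{eq.signs}, this applies to rays that start near $\gamma_i$. Those rays follow $\gamma_i$ for a long time, which gives the second part of (iii). The first part follows from (E1).

The same observation shows that if $v_j\notin K$ tends to $K_i$, then $\Phi(v_j)$ tends to $RK_i$. By reversal, if $\Phi(v_j)$ tends to $RK$, then $v_j$ tends to $K$. Together with the continuity of $\Phi^{-1}$, this gives (ii).
\end{proof}

The next lemma says that the two arcs of $RF(B)$ adjacent to $\gamma_i$ spiral around $K_i$.

\begin{lemma}\label{lem.spiral}
Let $v\colon[0,1]\to\cA$ be a path with $v(1)\in K_i$ and $v(a)\notin K$ for $a<1$. Let $p$ be either endpoint of $\gamma_i$. Then the path contains points $RF(x_j)$ with $x_j\in B$ and $x_j\to p$. In particular, every point of $\p K_i$ is a limit point of $RF(x)$ as $x\to p$.
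\end{lemma}

\begin{proof}
Crossing $\gamma_i$ is an open condition, so the trajectory of $v(1)$ converges to $\gamma_i$. It eventually stays in the collar and crosses $\Gamma$ infinitely often, always with $P<0$. Number the crossings from one that is deep in the collar. For $a$ near $1$, let $P_j(a)$ be the momentum of the trajectory of $v(a)$ after the $j$-th crossing.

For $a<1$ the trajectory does not descend forever, so there is a first index $\nu(a)$ with $P_{\nu(a)}(a)\ge0$. Clearly $\nu(a)\to\infty$ as $a\to1$. Fix $a_0$ near $1$ and $j>\nu(a_0)$. The set $\{\nu>j\}$ is open, so there is a last parameter $a_j<1$ with $\nu(a_j)\le j$. By continuity, $P_1,\dots,P_j\le0$ at $a_j$. By \eqref{eq.signs}, none of $P_1,\dots,P_{j-1}$ vanishes there. Hence $P_j(a_j)=0$.

The trajectory of $v(a_j)$ thus follows a ray to a point $x_j\in\p Q$, and $v(a_j)=RF(x_j)$. As $j\to\infty$ we have $a_j\to1$, and the height of $x_j$ tends to $0$. The points $x_j$ alternate between the two ends of $\gamma_i$.

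For the last statement, apply this to short segments that run from outside $K$ toward a point of $\p K_i$, stopped when they first meet $K_i$.
\end{proof}

Spirals of opposite handedness must cross. We use the action to detect this, so that no regularity of $\p K_i$ is needed.

\begin{lemma}\label{lem.cross}
Let $A=A_\pm$, and let $Z$ be a compact subset of the closed rectangle $\overline A$. Let $\alpha,\beta\colon[0,1)\to A\setminus Z$ be smooth injective paths in the same component of $A\setminus Z$, accumulating only on $Z$. Suppose that $\alpha^*\lambda=da$ and $\beta^*\lambda=-db$, where $a,b\ge0$ and one of $a,b$ tends to $\infty$. Suppose also that every neighborhood of $Z$ contains a simple polygonal path in $A$ from $\alpha$ to $\beta$, of uniformly bounded length. Then $\alpha$ and $\beta$ intersect.
\end{lemma}

\begin{proof}
Suppose not. Join $\alpha$ to $\beta$ by a simple polygonal path $e_0$ in $A\setminus Z$. After shortening all three paths, we may assume that $e_0$ joins the initial points of $\alpha$ and $\beta$ and meets them nowhere else.

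Take a connecting path very close to $Z$, with ends $\alpha(x)$ and $\beta(y)$. It has a subpath $e_1$ that joins $\alpha([0,x])$ to $\beta([0,y])$ and meets them only at its ends $\alpha(x')$, $\beta(y')$. Both $x'$ and $y'$ are close to $1$. The paths $e_0$, $\alpha|_{[0,x']}$, $e_1$ and $\beta|_{[0,y']}$ form a Jordan curve, on which
\[
\Big|\oint\lambda\Big|=a(x')+b(y')+O(1).
\]
The right side is unbounded. By Stokes' theorem the left side is at most $2|\sigma|$.
\end{proof}

\subsection{Ruling out contracting chords}

\begin{proposition}\label{prop.noholes}
The polygon $\cC$ has no boundary chords. Hence $Q=\cC$ is a disc, and $\Phi$ is a homeomorphism of $\cA$.
\end{proposition}

\begin{proof}
Put $X_0=F(B)\cup RK$. We show by induction that $X_n=\Phi^n(X_0)$ is defined and disjoint from $K$ for all $n\ge0$. This suffices. The image of $\Phi$ misses $RK$, so the sets $\Phi^n(RK)$ are then pairwise disjoint. They have equal area, so $K$ has empty interior, and $q=0$ by Lemma \ref{lem.exit}(i).

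Suppose that $X_n$ is defined and meets $K$ in the rectangle $A$. List the arcs of $B$ and the chords $\gamma_i$ in their order along $\p H_\pm$. Then $X_n\cap A$ and $RX_0\cap A$ become chains
\[
\alpha_0,\ K_1',\ \alpha_1,\ K_2',\ \dots\qquad\text{and}\qquad\beta_0,\ K_1,\ \beta_1,\ K_2,\ \dots
\]
after relabeling. Here the $\alpha_i$ are arcs of $\Phi^nF(B)$, the $\beta_j$ are arcs of $RF(B)$, and each $K_i'$ is the image of some $RK_l$ under $\Phi^n$. By Lemma \ref{lem.exit}, $\alpha_0$ and $\beta_0$ have a divergent end, and each arc accumulates on the sets next to it in its chain.

By Lemma \ref{lem.spiral} and \eqref{eq.fewmeet}, an arc $\alpha_i$ that meets $K_j$ is contained in $K_j$. The map $\Phi^nR$ is a homeomorphism near $K$ and takes $RF(B)$ to $\Phi^nF(B)$. So likewise, an arc $\beta_j$ that meets $K_i'$ is contained in $K_i'$.

Consider the first member of the first chain that meets $K$. It is not an arc, because that arc would be contained in $K$, although it diverges or accumulates on the preceding member. So it is a set $K_i'$. For the same reason, the first member of the second chain that meets $K_i'$ is a set $K_j$. Put $Z=K_i'\cup K_j$. The arcs $\alpha_{i-1}$ and $\beta_{j-1}$ avoid $Z$. The earlier members of their chains connect them to the boundary of the rectangle within $A\setminus Z$. Thus they lie in the same component of $A\setminus Z$.

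By Lemma \ref{lem.spiral}, the final end of $\alpha_{i-1}$ accumulates at every point of $\p K_i'$, and that of $\beta_{j-1}$ at every point of $\p K_j$. In particular, neither boundary meets the interior of the other set. A boundary point of the nonempty compact set $K_i'\cap K_j$ therefore lies in $\p K_i'\cap\p K_j$. It is a common limit point of the two ends, and near it they are joined by arbitrarily short segments.

By \eqref{eq.action} and Lemma \ref{lem.exit}(iii), Lemma \ref{lem.cross} now applies to any sufficiently late tails of $\alpha_{i-1}$ and $\beta_{j-1}$. The two arcs therefore meet infinitely often, which contradicts \eqref{eq.fewmeet}.
\end{proof}

\subsection{Proof of the dichotomy}

\begin{proposition}\label{prop.two}
The surface $Q$ has exactly two periodic trajectories. They are simple chords that cross once.
\end{proposition}

\begin{proof}
Put $A=A_+$. The maps $\Phi R$ and $R\Phi$ are involutions of $A$ that preserve area and reverse orientation. Their fixed sets are the properly embedded arcs $F(B)\cap A$ and $RF(B)\cap A$. Each involution exchanges the two sides of its fixed arc, so each arc bisects the area of $A$. Two bisecting arcs must meet, say at $z_0$. The trajectory of $z_0$ is a chord $\tau$ that crosses $\sigma$ once.

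To see that $\tau$ is simple, consider the rays from the arc $B\cap H_\pm$, stopped at $\sigma$. Their self-intersections are transverse and cannot reach the endpoints, so their number is constant along the arc. Near a suitable endpoint of $\sigma$ this number is zero. Indeed, in Case 1 of Proposition \ref{prop.sides} the ray crosses $\sigma$ during its first pass, in Case 2 it is an arc $\beta_\xi$, and in Case 3 its height strictly decreases after it crosses $\Gamma$.

The map $\Psi=\Phi^2$ preserves area and orientation on $A$, and extends to the sphere $A\cup\{\infty\}$. Let $S$ be a finite $\Psi$-invariant set containing $\infty$ and all points of $A$ that lie on chords. Every periodic trajectory other than $\sigma$ crosses $\sigma$, by Proposition \ref{prop.meets}. So it suffices to show that $S=\{\infty,z_0\}$ for every such $S$.

Let $I$ be a component of $(F(B)\cap A)\setminus S$ with one end at $\infty$. Its other end is a point $z\in S\cap A$. The arcs $\Psi^n(I)$ are pairwise disjoint, since an intersection would give a trajectory that hits $\p Q$ twice. Suppose that $S$ has a third point $z'$, and take a power $\Psi_1$ of $\Psi$ that fixes $S$ pointwise. Disjoint arcs from $\infty$ to $z$ are cyclically ordered, and the point $z'$ turns this into a linear order. This order is preserved by $\Psi_1$, so the sequence $\Psi_1^n(I)$ is monotone. The open strips between consecutive arcs are then disjoint and have equal positive area. This is impossible.
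\end{proof}

In \S\ref{sec.two} we show that $|\sigma|\ne|\tau|$. So the deck group does not exchange the two chords, and they give exactly two minimal $G$-hypersurfaces. This completes the proof of Theorem \ref{thm.main}.

\section{Rigidity when there are two hypersurfaces}\label{sec.two}

We keep the notation of Proposition \ref{prop.two}. Since $\tau$ is also a simple chord of $\cC=Q$, everything proved for $\sigma$ holds for $\tau$. A trajectory that follows $\sigma$ closely crosses $\tau$ once on each \emph{pass} from one end of $\sigma$ to the other.

\begin{lemma}\label{lem.rotation}
The number $\omega=|\tau|/|\sigma|$ is irrational. Suppose that $L_0(x)$ stays bounded as $x\in B\cap H_-$ tends to an endpoint $p$ of $\sigma$. Then for each $n$, and $x$ close enough to $p$, the ray from $x$ makes $2n\omega+O(1)$ passes between its first and its $(2n+1)$-st crossing of $\sigma$. The error is bounded independently of $n$.
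\end{lemma}

\begin{proof}
Every trajectory other than $\tau$ crosses $\tau$ infinitely often in both time directions. Define a phase $\Theta\in\R/2\Z$ along it by assigning the values $0$ and $1$ to crossings in the two directions, and interpolating linearly in time. By Lemma \ref{lem.compact}, $\Theta$ is continuous on $\overline A\setminus\{z_0\}$. The boundary of the rectangle corresponds to one period of $\sigma$, so $\Theta$ has degree $\pm1$ there.

On the universal cover of $\overline A\setminus\{z_0\}$, lift $\Theta$ to a real function $\tilde\Theta$. Let $\mathsf T$ be the deck generator with $\tilde\Theta\circ\mathsf T=\tilde\Theta+2$. Lift $\Psi$ to $\tilde\Psi$ so that $\tilde\Theta\circ\tilde\Psi-\tilde\Theta$ is the increase of phase along the trajectory.

Let $I$ be the half of $F(B)\cap A$ that runs from the end corresponding to $p$ to $z_0$, and let $\tilde I$ be a lift. The arcs $\mathsf T^j\tilde\Psi^n\tilde I$ are disjoint and linearly ordered. The commuting maps $\mathsf T$ and $\tilde\Psi$ preserve the order. As for circle maps, there is a number $\omega'$ such that $\tilde\Psi^n\tilde I$ lies between $\mathsf T^j\tilde I$ and $\mathsf T^{j+1}\tilde I$ with $|j-n\omega'|\le1$. Suppose that $\omega'=a/b$ is rational. Then the iterates of $\mathsf T^{-a}\tilde\Psi^b$ move $\tilde I$ monotonically within a strip of finite area, which is impossible as before.

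Almost every $z\in A$ is recurrent. Evaluating at the return times, we see that the mean increase of phase per iterate is $2\omega'$. This is also the mean number of crossings of $\tau$. The vectors that cross $\tau$ have total area $4|\tau|$. Almost every one of them lies on exactly one segment from some $z$ to $\Psi(z)$, and the flow preserves $d\lambda$. Birkhoff's ergodic theorem gives $2\omega'\cdot2|\sigma|=4|\tau|$, so $\omega'=\omega$.

If $L_0$ is bounded near $p$, then $\tilde\Theta$ is bounded on the outer end of $\tilde I$. Near the boundary of the rectangle, $\tilde\Theta$ differs by a bounded amount from a multiple of the polar angle. Hence $\tilde\Theta=2j+O(1)$ near the outer end of the strip between $\mathsf T^j\tilde I$ and $\mathsf T^{j+1}\tilde I$. Applied to $\tilde\Psi^n\tilde I$, this gives the count of passes.
\end{proof}

If $\sigma$ has a conjugate pair, nearby rays cross it on every pass. Then $L_0$ is bounded near its endpoints, and Lemma \ref{lem.rotation} gives $\omega<1$. \emph{Label the chords so that $|\sigma|<|\tau|$.} Then $\sigma$ has no conjugate pair.

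\begin{proposition}\label{prop.order}
Suppose that both ends of $\sigma$ are edge points. Then the Jacobi fields of the rays from the two ends are proportional. Moreover, one end has odd multiplicity $k\ge3$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.ends}, the leaves of \S\ref{sec.sides} foliate a two-sided neighborhood of $\sigma$, and $\ell$ is smooth. Both sides are expanding, so $s\ell'(s)<0$ for small $s\neq0$.

Let $J_1,J_2$ be the Jacobi fields from the two ends, equal to $1$ at $\Gamma$. With a suitable orientation, their Wronskian is $\ell''(0)$. Near an end of multiplicity $k$ we have $J_2\asymp u^{k/(k+1)}$, so $\int J_2^{-2}du$ diverges. If $\ell''(0)<0$, then $J_1/J_2\to-\infty$ at the second end, although $J_1$ has no interior zero. Hence $\ell''(0)=0$ and $J_1=J_2$. The function $\ell(0)-\ell(s)$ therefore vanishes to an order $j$ that is infinite, or even and at least $4$. We claim that $j=k+1$ at one of the ends.

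We first estimate the change of height $\Delta s$ during one visit to an end of multiplicity $k$. By \eqref{eq.momentum}, $P$ is constant during the visit up to a factor $1+o(1)$. Away from $\p Q$ the height changes by $O(P)$. Near $\p Q$ we use the geodesic equation $d\psi=-J_u\,ds$, together with $J_u\asymp J^{-1/k}$ and $J=P/\sin\psi$. This gives
\begin{equation}\label{eq.neck}
|\Delta s|\asymp\int_{\sin\psi\ge c|P|}\Big(\frac{|P|}{\sin\psi}\Big)^{1/k}d\psi\asymp
\begin{cases}|P|^{1/k},&k\ge2,\\ |P|\log(1/|P|),&k=1,\end{cases}
\end{equation}
where the integral is over $\psi\in(0,\pi)$. The sign of $\Delta s$ is that of $P$.

Suppose that the claim fails. Call an end \emph{stiff} if $k<j-1$ and \emph{soft} if $k>j-1$. We follow the ray from $x$ for a fixed number of passes, as $x$ tends to an endpoint of $\sigma$. Initially $P=0$.

Suppose first that both ends are stiff. By \eqref{eq.jump} and \eqref{eq.neck}, each pass changes the height by $o(s)$. Hence $L_0(x)\to\infty$. Apply Lemma \ref{lem.cross} to tails of $F(B)\cap A$ and $RF(B)\cap A$, with $Z$ the boundary of the rectangle and connecting paths on concentric rectangles. This contradicts \eqref{eq.fewmeet}.

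So some end is soft, and $j$ is finite. We show inductively that on each arrival at $\Gamma$,
\[
|P|=O(|s|^{j-1})\qquad\text{and}\qquad sP\le o(|s|^j).
\]
If this holds, then $-sP\asymp|s|^j$ after the crossing, by \eqref{eq.jump}. If the next end is stiff, the height changes by $o(s)$. If it is soft, the new height $s'$ has the opposite sign and $|s'|\gg|s|$, so that $P=o(|s'|^{j-1})$. In both cases the induction continues.

The ray therefore crosses $\sigma$ exactly once on each visit to a soft end, and never on a visit to a stiff end. Thus $L_0$ is bounded, and Lemma \ref{lem.rotation} gives $\omega\in\{1,2\}$. This contradicts the irrationality of $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.two}]
Let $\Sigma_1,\Sigma_2$ correspond to $\sigma,\tau$. Part (i) follows from Lange's theorem and Proposition \ref{prop.noholes}. Both chords are simple and invariant under the deck group, and they cross once. This gives (ii). The areas of $\Sigma_1,\Sigma_2$ are rational multiples of $|\sigma|,|\tau|$, so Lemma \ref{lem.rotation} gives (iii).

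Since $\sigma$ has no conjugate pair, it carries a positive Jacobi field. After averaging over the deck group, this gives a positive solution of the Jacobi equation on the regular part of $\Sigma_1$. So $\Sigma_1$ is stable.

If $\sigma$ ends at a corner, the roots of \eqref{eq.roots} are real there, since otherwise Jacobi fields would oscillate. Then $(m+1)^2\ge4dm\ge8m$, so $m+2\ge8$. If $\sigma$ ends at two edge points, Proposition \ref{prop.order} applies. The function $J_1/V$ then lifts to a smooth positive solution of the Jacobi equation, and one end is an orbit of odd codimension $k+2\ge5$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor.infinite} and \ref{cor.spheres}]
Each of (a)--(d) contradicts a conclusion of Theorem \ref{thm.two}.

For density, suppose that $g$ has exactly two minimal $G$-hypersurfaces. Multiply $g$ by an invariant function that is close to $1$, equals $1$ outside a small neighborhood of a nonsingular orbit in $\Sigma_1\setminus\Sigma_2$, and has zero normal derivative along $\Sigma_1$. Both hypersurfaces remain minimal, and we can make the ratio of their areas rational. By Theorem \ref{thm.two}(iii), the new metric has infinitely many.

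For the action of $SO(n)$ on $S^{n+1}$, the orbit space is a disc without corners. Its edge has multiplicity $n-1$, and every chord lifts to an immersed sphere. The singular orbits are fixed points, of codimension $n+1$. Corollary \ref{cor.spheres} follows from Theorems \ref{thm.main} and \ref{thm.two}.
\end{proof}

\section{Appendix}\label{sec.appendix}

\subsection{The orbit space near a singular orbit}\label{app.orbit}

\begin{proof}[Proof of Proposition \ref{prop.orbit}]
Let $x\in M$ have isotropy group $H$ and normal slice $\nu$. If the orbit is principal or exceptional, $\nu$ is a plane on which $H$ acts through a finite group. This gives an orbifold chart, in which $V$ extends to a smooth positive function.

If the orbit is singular, the identity component of $H$ acts on $\nu$ with cohomogeneity $2$. Such a representation is polar \cite{PT}. It has a two-dimensional section $\Pi$ and a dihedral Weyl group of order $2d$. The tangent space to the orbit through a regular $v\in\Pi$ is $\Pi^\perp=\bigoplus E_i$. Here $E_i=\mathfrak h_i\cdot v$ has dimension $k_i$, and $\mathfrak h_i$ is the isotropy algebra of the $i$-th mirror.

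Choose Killing fields $X_l$ that give a basis of $T_x(G\cdot x)$, and Killing fields $Y_{il}\in\mathfrak h_i$ that give bases of the $E_i$. Along $\exp_x\Pi$, the field $Y_{il}$ vanishes on the $i$-th mirror. So $Y_{il}=\alpha_iZ_{il}$ with $Z_{il}$ smooth. At $x$, the vectors $X_l,Z_{il}$ form a basis of the orthogonal complement of $\Pi$.

The tangent spaces to the principal orbits therefore extend smoothly over $\exp_x\Pi$, and so does the quotient metric (compare \cite{LT}). Up to a constant, $V$ is $\prod|\alpha_i|^{k_i}$ times the volume spanned by the $X_l$ and $Z_{il}$. This is \eqref{eq.model}.

Near $x$, the space $M/G$ is the quotient of this sector by a finite group. Thus $M/G$ is a compact $2$-orbifold with nonempty boundary. Such an orbifold has a finite regular cover by an orientable surface \cite{Scott}.
\end{proof}

\subsection{Rays in the model cone}

Let $d\ge2$, and consider the flat sector with $V=r^mV_0(\theta)$. Here \eqref{eq.polar} and \eqref{eq.dilation} hold without error terms. Let $\rho^0$ be the ray from $(r,\theta)=(1,0)$. Its variation through dilations has normal component of length $J^0=r^{m+1}V_0\sin\varphi$. A direct computation gives
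\begin{equation}\label{eq.cone}
\dot J^0=r^{m+1}V_0h,\qquad u=\frac{r^{m+1}V_0\cos\varphi}{m+1},\qquad u\,\p_u\log J^0=\frac{h\cot\varphi}{m+1}.
\end{equation}
So $0<\varphi<\pi/2$ and $\theta$ increases for as long as $0<\theta\le\theta_*$.

We use two known facts about the cone over a homogeneous minimal isoparametric hypersurface.
\begin{itemize}
\item If the cone is stable, it is strictly area-minimizing, except when $(d;\{m_1,m_2\})$ is $(2;\{1,5\})$ or $(4;\{1,6\})$. In these two cases it is not area-minimizing \cite{Lawlor,QWang,TZ}.
\item If the cone is strictly minimizing, the smooth minimizing hypersurfaces on its two sides approach it at the slower of the two possible rates \cite[Theorem 3.2]{HS}.
\end{itemize}

\begin{lemma}\label{lem.cone}
Either $\rho^0$ crosses $\{\theta=\theta_*\}$ transversally, or the roots of \eqref{eq.roots} are real with $\mu_1<\mu_2$, and $\varphi/(\theta_*-\theta)\to\mu_1$ along $\rho^0$.
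\end{lemma}

\begin{proof}
If $\rho^0$ does not cross, then $(\theta,\varphi)\to(\theta_*,0)$ with $\theta$ monotone. So the roots are real, which means that the cone is stable. They are distinct, since $(m+1)^2=4dm$ has no integer solution with $d\ge2$. The ratio in question tends to $\mu_1$ or $\mu_2$. In the strictly minimizing case, $\rho^0$ lifts to the Hardt--Simon hypersurface, and the limit is $\mu_1$.

In the two remaining cases, first let $m_1>m_2$. Put $X=m_1\cot(d\theta/2)$ and $Y=m_2\tan(d\theta/2)$. Then $XY=m_1m_2$, and $X\ge Y$ on $(0,\theta_*]$. We have
\[
-h'-h^2=\frac{d^2}4\Big(m_1+m_2+2m_1m_2-\big(1-\tfrac1{m_1}\big)X^2-\big(1-\tfrac1{m_2}\big)Y^2\Big).
\]
This is largest at $\theta_*$, where it equals $dm<(m+1)^2/4$.

Along $\rho^0$, the function $y=V_0\cos\varphi$ solves $dy/d\theta=(m+1)\sqrt{V_0^2-y^2}$ with $y(0)=0$. The inequality above says that $V_0\cos\bar\varphi$ is a subsolution, where $\tan\bar\varphi=2h/(m+1)$. The right side of the equation decreases in $y$, so $\varphi\le\bar\varphi$. Thus $\rho^0$ does not cross, and the limiting ratio is at most $2dm/(m+1)<\mu_2$.

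If $m_1<m_2$, the ray must cross. Otherwise dilations of the two rays would foliate both sides of the cone by minimal hypersurfaces, and the cone would be minimizing.
\end{proof}

\subsection{Estimates at the end of a chord}\label{app.ends}

\begin{proof}[Proof of Lemma \ref{lem.ends}]
We begin with a remark on Jacobi fields. Let $J_0$ be a Jacobi field along $\tau$, positive near $p$, with $\int_0J_0^{-2}du=\infty$. Suppose that it has a first interior zero $u_1$. For any independent Jacobi field $J_1$, the ratio $J_1/J_0$ takes all real values on $(0,u_1)$. Choosing $J_1$ to vanish just after $u_1$ gives a conjugate pair. So $J_0$ has no interior zero.

Next, consider a point as in \eqref{eq.J2}, on the ray $\rho_\xi$ and at $g$-distance $r$ from $p$. We will see that $\rho_\xi$ is $C^1$-close to $\tau$ at scale $r$ when $r/\xi$ is large. A geodesic orthogonal to $\rho_\xi$ there would cross $\tau$ at once. Hence \eqref{eq.J2} has to be checked only for $r\le C\xi$.

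\medskip\noindent\textbf{Edge points.} By Lemma \ref{lem.ray}, the rays give smooth coordinates near $p$. Their Jacobi field is comparable to $u^{k/(k+1)}$, so it has no interior zero. The foliation therefore extends to $\Gamma$, with $J/V$ smooth and positive. We have $s\p_s\log J=O(s)$, and $J=O(s^k)$ for $r\le C\xi$. So (b) holds with $\kappa=k$ and $\delta=1/2$.

\medskip\noindent\textbf{Corners.} Orient the sector so that the chosen side contains $\{\theta=0\}$. After dilation by $1/\xi$, the data $(g,f)$ depend smoothly on $\xi\ge0$, and $\rho_\xi$ converges smoothly to $\rho^0$.

If $\rho^0$ crosses the cone, then by \eqref{eq.cone} its length is $\cos\varphi<1$ times that of the radial segment it cuts off. This gives (a). The arc is simple because $r$ increases along it, by \eqref{eq.dilation}.

Assume now the second alternative of Lemma \ref{lem.cone}. Let $\hat J$ be the length of the normal component of $\xi\p_\xi\rho_\xi$, and put $\eta=u\,\p_u\log\hat J$. Let $\cD$ be the derivative $\xi\p_\xi$ at a fixed position on the dilated ray. Where $r\ge2\xi$, we take $\cD=\xi\p_\xi+r\p_r$ in the coordinates $(r,\xi)$. We claim that for some $r_0,\eta_0>0$ and all small $\xi$,
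\begin{equation}\label{eq.scaling}
\cD\log\hat J=m+1+O(r),\qquad\cD\log u=m+1+O(r),\qquad\eta_0\le\eta\le\eta_0^{-1}\qquad(r\le r_0).
\end{equation}

In the model, \eqref{eq.cone} shows that $\eta$ is positive, with limits $m_1/(m_1+1)$ and $\mu_2/(m+1)$ at the two ends of $\rho^0$. For fixed $\Lambda$, the claim on $\{r\le\Lambda\xi\}$ thus follows from smooth dependence on $\xi$.

For $r\ge\Lambda\xi$, use $\log r$ as the time variable, and put $\zeta=r\p_r\log|\xi\p_\xi\theta|$. The triple $z=(\theta,\varphi,\zeta)$ solves a smooth system $r\p_rz=W(z,r)$. Its last equation is the Riccati equation, which at the rest point reads $r\p_r\zeta=-(\zeta+\mu_1)(\zeta+\mu_2)$. So $z_*=(\theta_*,0,-\mu_1)$ is a linearly attracting zero of $W(\cdot,0)$. By Lemma \ref{lem.cone}, the model solution tends to $z_*$.

For large $\Lambda$ and small $r_0$, the solution $z$ therefore stays, for $\Lambda\xi\le r\le r_0$, in a small neighborhood of $z_*$ where the linearized system is a uniform contraction. The derivative $\xi\p_\xi z$ solves the linearized system. The derivative $\cD z$ solves it with forcing $O(r)$ and initial value $O(\xi)$. Hence, for some $\eps>0$,
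\begin{equation}\label{eq.contract}
\cD z=O(r),\qquad\xi\p_\xi z=O\big((\xi/r)^\eps\big),\qquad z-z_*=O\big(r+(\xi/r)^\eps\big).
\end{equation}

Up to smooth positive functions of $(\theta,\varphi,r)$, we have $\hat J=r^{m+1}|\xi\p_\xi\theta|$ and $r\p_ru=r^{m+1}$. Integrating $\cD z=O(r)$ in $\log r$ gives the first two parts of \eqref{eq.scaling}. By \eqref{eq.dilation} and \eqref{eq.contract},
\begin{equation}\label{eq.eta}
\eta=\frac{\mu_2}{m+1}+O\big(r+(\xi/r)^\eps\big),
\end{equation}
which proves the claim.

Since $\hat J>0$, the angle $\theta$ at fixed $r$ is strictly monotone in $\xi$. So the rays foliate the chosen side of $\tau$ in $\{r\le r_0\}$. By \eqref{eq.eta}, their limiting Jacobi field behaves like $u^{\mu_2/(m+1)}$, and $\mu_2/(m+1)>1/2$. By the first remark this field has no interior zero. The foliation therefore extends to $\Gamma$.

From now on, take $\xi\p_\xi$ at fixed $u$. By \eqref{eq.scaling},
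\[
\xi\p_\xi\log\hat J=\cD\log\hat J-\eta\,\cD\log u=(m+1)(1-\eta)+O(r).
\]
After decreasing $r_0$, this is at most $m+1-\delta_0$ on $\{r\le r_0\}$, for some $\delta_0>0$. At a fixed radius $r_1$ it equals $\mu_1+O(r_1)+o(1)$ as $\xi\to0$, by \eqref{eq.eta}.

Beyond $r_1$, the ray and the function $\p_u\log\hat J$ depend smoothly on the values of $z$ and $u$ at $r_1$. The derivatives of these values in $\log\xi$ tend to $0$, by \eqref{eq.contract}. So $\xi\p_\xi\log\hat J$ changes by $o(1)$ between $r_1$ and $\Gamma$. Letting $r_1\to0$, we find that it tends to $\mu_1$ uniformly between $r_0$ and $\Gamma$.

On $\Gamma$ we have $\xi\,ds/d\xi=\hat J/\cos b$, where $b$ is the angle of the ray. Consequently
\[
\frac{d\log(\xi\,ds/d\xi)}{d\log\xi}\to\mu_1,\qquad\frac{d\log s}{d\log\xi}\to\mu_1 .
\]
Since $J=\hat J/(\xi\,ds/d\xi)$ and $m+1-\mu_1=\mu_2$, we obtain
\[
s\p_s\log J\le\frac{\mu_2-\delta_0}{\mu_1}+o(1),\qquad\text{and}\qquad J\le s^{\mu_2/\mu_1+o(1)}\ \text{ for }r\le C\xi .
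\]
This proves (b) with $\kappa=\mu_2/\mu_1$ and any sufficiently small $\delta$.
\end{proof}

\end{document}
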